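\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\wt}{\mathsf{cost}}
\newcommand{\vote}{\mathsf{vote}}
\newcommand{\win}{\mathsf{win}}
\newcommand{\tie}{\mathsf{tie}}
\newcommand{\loss}{\mathsf{loss}}
\newcommand{\deficit}{\mathsf{deficit}}
\newcommand{\cyc}{\mathsf{cyc}}
\newcommand{\Pack}{\mathcal{C}}

\begin{document}
\title{Copeland winners in the stable marriage problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
We study Copeland's voting rule in a bipartite instance $G = (A \cup B,E)$ with strict preference lists.
The vertices are the voters and the matchings are the candidates. A matching earns one point for each
head-to-head election that it wins and half a point for each one that it ties, and a {\em Copeland winner} is a
matching with the most points. Finding one is known to be $\mathsf{NP}$-hard in roommates instances with weak rankings.
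We settle whether the problem becomes tractable in the stable marriage setting, where a matching that loses no
election can be found in linear time.

It does not. We show that finding a Copeland winner is $\#\mathsf{P}$-hard, even when all preference lists have length
at most~3 and the winner is promised to be one of two given matchings. We also show it is $\mathsf{NP}$-hard to find a matching
that drops at most $2^{n^{1-\varepsilon}}$ times as many points as a Copeland winner, where $n$ is the number of vertices.
Both results hold whenever a tie is worth less than a win.
\end{abstract}

\section{Introduction}
\label{intro}
Let $G = (A \cup B,E)$ be a bipartite graph on $n$ vertices in which every vertex ranks its neighbors in a strict order.
We call this a {\em marriage instance}. The rankings let a vertex compare any two matchings: it favors the one that
gives it the better partner, and being unmatched is its worst outcome. Let $\phi(N,M)$ be the number of vertices that favor
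$N$ over $M$ and let $\Delta(N,M) = \phi(N,M) - \phi(M,N)$.

\begin{definition}[\cite{Gar75}]
A matching $M$ is {\em popular} if $\Delta(N,M) \le 0$ for all matchings $N$ in $G$.
\end{definition}

An edge {\em blocks} $M$ if both its endpoints prefer it to their assignments in $M$, and $M$ is {\em stable} if no edge blocks it.
A stable matching can be found in linear time~\cite{GS62} and it is popular~\cite{Gar75}. So it is easy to find a matching that
never loses an election.

However a popular matching may tie a large number of elections, and some popular matchings tie far more often than others.
The classical voting rule that takes this into account is Copeland's rule~\cite{Cop51}.
Let $\win(M)$, $\tie(M)$, and $\loss(M)$ be the number of matchings $N$ in $G$ for which $\Delta(N,M)$ is negative, zero, and positive,
respectively. It is convenient to count $M$ itself in $\tie(M)$; this has no effect on the next definition.

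\begin{definition}
Let $0 \le \lambda \le 1$. A {\em Copeland$^{\lambda}$ winner} is a matching $M$ that maximizes $\win(M) + \lambda\cdot\tie(M)$.
Equivalently, it minimizes the number of points dropped, which is
\[\deficit_\lambda(M) \ = \ \loss(M) + (1-\lambda)\cdot\tie(M).\]
\end{definition}

Copeland's rule is the case $\lambda = 1/2$; see \cite{FHHR09} for the whole family.
As an example, take the complete bipartite graph with $A = \{a,a'\}$ and $B = \{b,b'\}$, where both vertices in $A$ have the list
$b \succ b'$ and both vertices in $B$ have the list $a \succ a'$. The two perfect matchings $S = \{(a,b),(a',b')\}$ and
$M = \{(a,b'),(a',b)\}$ are popular and they tie with each other. The matching $M$ also ties with $\{(a,b)\}$, while $S$
defeats all matchings other than $S$ and $M$. So Copeland's rule ranks $S$ above $M$.

Kavitha and Vaish~\cite{KV23} showed it is $\mathsf{NP}$-hard to compute a Copeland winner in a {\em roommates instance with weak rankings},
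i.e., when the graph need not be bipartite and a vertex may be indifferent between neighbors. In that setting it is already
$\mathsf{NP}$-hard to decide if a popular matching exists~\cite{BIM10}. Their theorem leaves open the case of marriage instances, where this
obstacle is absent. When $\lambda = 1$, the winners in a marriage instance are its popular matchings and so the Gale--Shapley algorithm finds one.
We show the problem is intractable for every other value of $\lambda$.

\begin{theorem}
\label{thm:sharp}
Let $0 \le \lambda < 1$. Finding a Copeland$^{\lambda}$ winner in a marriage instance is $\#\mathsf{P}$-hard under polynomial time
Turing reductions, and so is deciding if a given stable matching is a Copeland$^{\lambda}$ winner. This holds even when all preference lists
have length at most~3, there are exactly two popular matchings, both are given, and every winner is one of these two.
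\end{theorem}

The polynomial hierarchy is contained in $\mathsf{P}^{\#\mathsf{P}}$~\cite{Toda91}. Thus, unless the hierarchy collapses, a Copeland winner
cannot be found in polynomial time even with an oracle for $\mathsf{NP}$ or for any other level of the hierarchy.
So Theorem~\ref{thm:sharp} gives a stronger lower bound than \cite{KV23} on a smaller class of instances.

\subsection{Approximate winners}
The instances in Theorem~\ref{thm:sharp} are hard because two matchings have almost the same deficit. One may therefore
hope to find a matching whose deficit is within a moderate factor of the smallest one. Our second result rules this out.

\begin{theorem}
\label{thm:approx}
Let $0 \le \lambda < 1$ and $\varepsilon > 0$. Given a marriage instance on $n$ vertices, it is $\mathsf{NP}$-hard to find a matching $M$
with $\deficit_\lambda(M) \le 2^{n^{1-\varepsilon}}\cdot\min_N \deficit_\lambda(N)$. This holds even when all preference lists have length at most~3.
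\end{theorem}

The exponent is essentially best possible for these instances. They have at most $2^{3n/2}$ matchings and all deficits are at least $1-\lambda$,
so {\em every} matching is a $2^{O(n)}$-approximation.

\subsection{Background and Related results}
Popular matchings were introduced by G\"ardenfors~\cite{Gar75}. In a marriage instance, a max-size popular matching can be computed in
linear time~\cite{Kav14}, whereas the max-weight popular matching problem is $\mathsf{NP}$-hard~\cite{Kav18,FKPZ19}.
In a roommates instance, deciding if there is a popular matching is $\mathsf{NP}$-hard even with strict lists~\cite{FKPZ19,GMSZ21}.

Several solutions based on majority voting exist in all instances. These include popular mixed matchings~\cite{KMN11} and
small sets of matchings that are jointly undefeated~\cite{CLNTVV25,KMS26}. The top cycle and other majoritarian rules were
recently studied for one-sided preferences in \cite{BCDLS26}.

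The work closest to ours is \cite{KV23}. Besides the hardness result, it gives a randomized polynomial time algorithm that finds, for any fixed
$\varepsilon > 0$, a matching that is undefeated by at least a $1/2-\varepsilon$ fraction of all matchings.
We are not aware of an earlier hardness result for Copeland winners in marriage instances.

\subsection{Techniques}
Our main tool is the parity argument of Kavitha~\cite{Kav18}. By LP-duality, a popular matching $M$ has a certificate
$\vec{\alpha} \in \{0,\pm 1\}^n$ called a {\em witness}~\cite{KMN11,Kav16}. It was observed in \cite{Kav18} that complementary slackness
forces the two ends of any edge in a popular matching to have $\alpha$-values of the same parity. The choice of a parity for each gadget
was used there to encode vertex cover.

We apply this argument to all the matchings that {\em tie} with $M$, most of which are not popular. None of them can use an edge whose ends have
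different parities. So a gadget whose parity we are free to choose acts as a {\em switch}: when it is even, the alternating cycles that lead to ties
can pass through it, and when it is odd, they cannot. Our switch is the 4-vertex gadget from \cite{Kav18}. The use of permanently unmatched vertices
to constrain popular matchings is also taken from there.

Two new ingredients are needed. The first is a construction that turns a digraph into a marriage instance whose popular matchings correspond to
sets of deleted arcs and whose ties count the cycle packings in the remaining digraph. The second deals with the fact that
Copeland's rule ranges over all matchings, while witnesses tell us only about the popular ones. We build an {\em amplifier} on $O(s)$ vertices
that leaves the deficits of popular matchings unchanged and gives every other matching at least $2^s$ opponents that it fails to defeat.

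\medskip

\noindent{\em Organization of the paper.}
Section~\ref{sec:witness} describes the ties of a popular matching in terms of a witness.
Section~\ref{sec:switch} has the construction from digraphs and Section~\ref{sec:amplifier} has the amplifier.
Theorems~\ref{thm:sharp} and \ref{thm:approx} are proved in Section~\ref{sec:hardness}.

\section{Witnesses and ties}
\label{sec:witness}
We use the framework of \cite{KMN11,Kav18}. Add a self-loop at each vertex, ranked last by that vertex. Any matching $N$ extends to a perfect
matching $\tilde{N}$ by adding the self-loops of its unmatched vertices. Fix a matching $M$. For a vertex $u$ and a neighbor $v$ (possibly $v = u$),
let $\vote_u(v)$ be $1$, $0$, or $-1$ according to whether $u$ ranks $v$ above, equal to, or below its partner in $\tilde{M}$. Define
\[\wt_M(a,b) = \vote_a(b) + \vote_b(a) \ \ \text{for } (a,b) \in E, \qquad \wt_M(u,u) = \vote_u(u).\]
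Since the lists are strict, $\wt_M(a,b) \in \{0,\pm 2\}$. Also $\wt_M(u,u)$ is $-1$ if $u$ is matched in $M$ and it is 0 otherwise.
Summing the votes of all vertices shows that $\Delta(N,M) = \sum_{e \in \tilde{N}}\wt_M(e)$.

\begin{definition}
A vector $\vec{\alpha} \in \{0,\pm 1\}^n$ is a {\em witness} of $M$ if $\sum_u \alpha_u = 0$ and
\[\alpha_a + \alpha_b \ge \wt_M(a,b) \ \ \forall\, (a,b) \in E, \qquad \alpha_u \ge \wt_M(u,u) \ \ \forall\, u \in A \cup B.\]
An edge or a self-loop is {\em tight} if its constraint holds with equality. A vertex $u$ is {\em even} if $\alpha_u = 0$ and {\em odd} otherwise.
\end{definition}

\begin{lemma}
\label{lem:parity}
Let $\vec{\alpha}$ be a witness of $M$. Then $M$ is popular and the following hold.
\begin{enumerate}
\item A matching $N$ ties with $M$ if and only if all its edges are tight and each vertex that is matched in $M$ but not in $N$ has $\alpha$-value $-1$.
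\item No tight edge joins an even vertex to an odd vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
Add up the constraints of the edges and self-loops in $\tilde{N}$. This gives $0 = \sum_u \alpha_u \ge \Delta(N,M)$, with equality if and only if
all of them are tight. So $M$ is popular. Taking $N = M$, we see that the self-loop of any vertex unmatched in $M$ is tight.
The self-loop of a vertex $u$ matched in $M$ is tight exactly when $\alpha_u = -1$. This proves part~1.
Part~2 holds because $\wt_M(a,b)$ is even for every $(a,b) \in E$. \qed
\end{proof}

Thus $\tie(M)$ is a product of two terms, one determined by the even vertices and the other by the odd vertices.

\section{From digraphs to marriage instances}
\label{sec:switch}
All our digraphs are without loops and parallel arcs. A {\em packing} in a digraph $H$ is the arc set of a (possibly empty) collection of
vertex-disjoint directed cycles. Let $\cyc(H)$ be the number of packings in $H$. We prove the following theorem in this section.

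\begin{theorem}
\label{thm:realize}
Let $H$ be a digraph with $m \ge 1$ arcs, let $Y$ be a subset of its arcs, and let $t \ge 1$ and $W \ge 4$ be integers.
There is a marriage instance $G$ on $O(m(t + \log W))$ vertices, with preference lists of length at most~3, whose popular matchings
are distinct matchings $M_Z$, one for each $Z \subseteq Y$. The matching $M_\emptyset$ is stable and
\begin{equation}
\label{eq:ties}
\tie(M_Z) \ = \ W^{|Z|}\cdot 2^{|Y \setminus Z|}\cdot\sum_{\Pack} 2^{\,t\,|\Pack \cap Y|},
\end{equation}
where $\Pack$ ranges over the packings in $H - Z$. The instance can be built in time polynomial in $t$, $\log W$, and the size of $H$.
\end{theorem}

\subsection{The network}
We first transform $H$ into a digraph $D$, whose vertices will be called {\em nodes}.
A {\em chain of $k$ diamonds} has nodes $c_0,\ldots,c_k$ and two {\em middle} nodes $d_i,d'_i$ for each $1 \le i \le k$.
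Its arcs are $(c_{i-1},d_i)$, $(c_{i-1},d'_i)$, $(d_i,c_i)$, and $(d'_i,c_i)$. It contains $2^k$ paths from $c_0$ to $c_k$.

\begin{itemize}
\item Each vertex $v$ of $H$ becomes a directed path $P_v$. This path has one node for each arc entering $v$, followed by one node for each arc
leaving $v$. An extra node is placed between every two consecutive such nodes.
\item Each arc $e = (u,v)$ of $H$ becomes a {\em corridor} that leads from the node of $e$ on $P_u$ to the node of $e$ on $P_v$.
If $e \notin Y$ then the corridor is a single new node. If $e \in Y$ then it consists of four parts joined in sequence by arcs:
a new node, a {\em switch} node, a chain of $t+1$ diamonds, and another new node.
\end{itemize}

We identify each arc in $Y$ with its switch. Any cycle that meets $P_v$ contains the node of the last arc entering $v$, so a packing in $D$
passes through $P_v$ at most once. Hence a packing in $D - Z$ amounts to a packing $\Pack$ in $H - Z$ along with one of $2^{t+1}$ routes for each
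arc in $\Pack \cap Y$.

\medskip

\noindent{\bf Tails.} For each integer $p \ge 1$, we define an acyclic digraph $T(p)$ with a {\em source} node such that exactly $p$ directed paths
start at the source (the path with one node is counted).
\begin{itemize}
\item $T(1)$ is a single node.
\item If $p \ge 5$ is odd then take $T((p-3)/2)$ and join a new source to the old source by a diamond.
The number of paths is $1 + 2(1 + (p-3)/2) = p$.
\item For any other $p > 1$, take $T(p-1)$ and join a new source to the old source by an arc.
\end{itemize}
The number of nodes in $T(p)$ is $O(1 + \log p)$.

For each switch $y$, add to $D$ a fresh copy $T_y$ of $T(W-3)$ and a {\em tail arc} from $y$ to the source of $T_y$. Call the resulting digraph $D^+$.
The nodes of $D^+$ that are not switches are {\em ordinary}. The following properties are immediate from the construction.
\begin{enumerate}
\item[(P1)] Every ordinary node has in-degree at most 2 and out-degree at most 2.
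\item[(P2)] Apart from its tail arc, a switch has one incoming arc and one outgoing arc. No arc joins two switches.
\item[(P3)] If a node has in-degree 2 then its in-neighbors are ordinary nodes of in-degree~1.
\end{enumerate}

\subsection{The marriage instance}
An ordinary node is {\em guarded} if its in-degree in $D^+$ is at most 1. The instance $G = G(D^+)$ has the following vertices:
\begin{itemize}
\item $a_v \in A$ and $b_v \in B$ for every node $v$;
\item $a'_y \in A$ and $b'_y \in B$ for every switch $y$;
\item a {\em guard} $g_v \in A$ for every guarded node $v$.
\end{itemize}
Observe that the number of non-guard vertices in $A$ equals $|B|$.

Each arc of $D^+$ gives an edge of $G$ that we call a {\em link}. The link of a tail arc $(y,v)$ is $(a'_y,b_v)$ and the link of any
other arc $(u,v)$ is $(a_u,b_v)$. In the lists below, $\ast$ stands for the neighbors of that vertex along links, in any order.
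For an ordinary node $v$, the lists are as follows (omit $g_v$ if $v$ is not guarded).
\[a_v\colon\, \ast \succ b_v \qquad\qquad b_v\colon\, a_v \succ g_v \succ \ast \qquad\qquad g_v\colon\, b_v\]
For a switch $y$, the lists are:
\begin{align*}
& a_y\colon\, \ast \succ b_y \succ b'_y && b_y\colon\, a_y \succ a'_y \succ \ast\\
& a'_y\colon\, \ast \succ b_y \succ b'_y && b'_y\colon\, a_y \succ a'_y
\end{align*}
By (P1) and (P2), every list has length at most 3. For $Z \subseteq Y$, the matching $M_Z$ consists of:
\begin{itemize}
\item the edge $(a_v,b_v)$ for every ordinary node $v$;
\item the edges $(a_y,b_y)$ and $(a'_y,b'_y)$ for every $y \in Y \setminus Z$;
\item the edges $(a_y,b'_y)$ and $(a'_y,b_y)$ for every $y \in Z$.
\end{itemize}

We now define a vector $\vec{\alpha}^Z$. For every $y \in Z$:
\begin{itemize}
\item assign $1$ to $a_y$ and $b_y$, and assign $-1$ to $a'_y$ and $b'_y$;
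\item for every node $v$ of $T_y$, assign $-1$ to $a_v$ and assign $1$ to $b_v$.
\end{itemize}
All other vertices, including all guards, are assigned 0.

\begin{lemma}
\label{lem:witness}
For every $Z \subseteq Y$, the vector $\vec{\alpha}^Z$ is a witness of $M_Z$.
\end{lemma}
\begin{proof}
The values of the two ends of each edge in $M_Z$ add up to 0, and the unmatched vertices are the guards. So the coordinates sum to 0 and all
self-loop constraints hold. There are three kinds of edges to check.
\begin{itemize}
\item An edge $(a_v,b_v)$ or $(g_v,b_v)$ of an ordinary node has cost 0. The values of its ends add up to 0 or 1.
\item A link has cost 0, since its end in $A$ votes $1$ and its end in $B$ votes $-1$. Its end in $B$ has value 0 or 1.
If its end in $A$ has value $-1$ then its end in $B$ belongs to a tail $T_y$ with $y \in Z$, and so it has value~1.
\item If $y \notin Z$ then the four edges within the switch $y$ have cost 0 and its four vertices have value 0.
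If $y \in Z$ then $(a_y,b_y)$ has cost $2$, $(a'_y,b'_y)$ has cost $-2$, and the other two edges have cost 0.
In both cases all four edges are tight. \qed
\end{itemize}
\end{proof}

In particular, $\vec{0}$ is a witness of $M_\emptyset$. So no edge has cost 2 with respect to $M_\emptyset$, i.e., this matching is stable.

\begin{lemma}
\label{lem:all-popular}
The popular matchings in $G$ are precisely the matchings $M_Z$ for $Z \subseteq Y$.
\end{lemma}
\begin{proof}
Each $M_Z$ is popular by Lemmas~\ref{lem:parity} and \ref{lem:witness}. Let $M$ be any popular matching. It ties with $M_\emptyset$, so
Lemma~\ref{lem:parity} applied to the witness $\vec{0}$ shows that $M$ matches every non-guard vertex.
The non-guard vertices in $A$ then use up all of $B$. Hence all guards are unmatched in $M$.

Let $v$ be a guarded node and suppose $(a_v,b_v) \notin M$. Then $b_v$ prefers $g_v$ to its partner in $M$. Matching $b_v$ to $g_v$
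gains two votes and loses one, which contradicts the popularity of $M$. So $(a_v,b_v) \in M$.

Let $v$ be an ordinary node that is not guarded. By (P3), each neighbor of $b_v$ other than $a_v$ is of the form $a_u$ for a guarded node $u$,
and we have seen that $a_u$ is matched to $b_u$. Since $b_v$ is matched, we again have $(a_v,b_v) \in M$.

Every link has an end at an ordinary node, so $M$ contains no link. Thus the four vertices of each switch are perfectly matched among
themselves, i.e., $M = M_Z$ for some $Z$. \qed
\end{proof}

\subsection{Counting the ties}
Fix $Z \subseteq Y$ and the witness $\vec{\alpha}^Z$. By Lemma~\ref{lem:parity}, a matching $N$ that ties with $M_Z$ is chosen independently on the
odd vertices and on the even vertices. The odd vertices form one group for each $y \in Z$, made up of the four vertices of $y$ and the non-guard
vertices of $T_y$. There is no edge between two different groups.

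\begin{lemma}
\label{lem:odd}
For each $y \in Z$, there are exactly $W$ choices for $N$ on the group of $y$.
\end{lemma}
\begin{proof}
All edges within the group are tight. The vertices that $N$ has to match are $a_y$, $b_y$, and $b_v$ for all $v$ in $T_y$.

Suppose $N$ contains the link of an arc $(u,v)$ of $T_y$. Then $b_u$ is not matched to $a_u$, so $N$ contains the link of an arc entering $u$.
Since $T_y$ is acyclic, repeating this argument leads to the tail arc. Moreover, $N$ has at most one link entering and at most one link leaving each node.
So either $N$ uses no link in the group or its links correspond to the tail arc followed by a path that starts at the source of $T_y$.
For each node $v$ of $T_y$ that is not on this path, $N$ contains $(a_v,b_v)$.

If $N$ uses no link then there are 3 ways to match both $a_y$ and $b_y$: these are
$\{(a_y,b'_y),(a'_y,b_y)\}$, $\{(a_y,b_y),(a'_y,b'_y)\}$, and $\{(a_y,b_y)\}$.

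Otherwise $a'_y$ is matched along its link, which forces $(a_y,b_y) \in N$. Each of the $W-3$ paths gives exactly one valid choice:
it leaves only $b'_y$ and $a_v$ unmatched, where $v$ is the last node of the path. The total is $3 + (W-3) = W$. \qed
\end{proof}

\begin{lemma}
\label{lem:even}
The number of choices for $N$ on the even vertices is $\sum_{\Pack'} 2^{|Y \setminus Z| - \sigma(\Pack')}$, where $\Pack'$ ranges over the packings
in $D - Z$ and $\sigma(\Pack')$ is the number of switches on $\Pack'$.
\end{lemma}
\begin{proof}
All edges between even vertices are tight, and $N$ has to match every even vertex that is not a guard. There are equally many of these vertices in $A$ and
in $B$. So no guard is matched and we have to count the perfect matchings on the even non-guard vertices.

Let $y \in Y \setminus Z$. For $v$ in $T_y$, all neighbors of $a_v$ belong to $T_y$. So the vertices of $T_y$ are matched among themselves.
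Since $T_y$ is acyclic, the only way to do this is to take the edges $(a_v,b_v)$. In particular, the link of the tail arc is not used.

Each node of $D - Z$ has as many non-guard vertices in $A$ as in $B$. So $N$ has as many links entering this node as leaving it, and this number is 0 or 1.
Thus the links in $N$ form a packing $\Pack'$ in $D - Z$.

Conversely, let us count the ways to complete a given packing $\Pack'$. An ordinary node $v$ that is not on $\Pack'$ has to use $(a_v,b_v)$.
A switch $y$ on $\Pack'$ has to use $(a'_y,b'_y)$. A switch that is not on $\Pack'$ can use either of its two perfect matchings. \qed
\end{proof}

A packing $\Pack$ in $H - Z$ corresponds to $2^{(t+1)|\Pack \cap Y|}$ packings in $D - Z$, each with $|\Pack \cap Y|$ switches. So the sum in
Lemma~\ref{lem:even} equals $2^{|Y\setminus Z|}\sum_{\Pack}2^{\,t\,|\Pack \cap Y|}$. Multiplying by $W^{|Z|}$ from Lemma~\ref{lem:odd} gives
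Equation~(\ref{eq:ties}). This proves Theorem~\ref{thm:realize}.

\section{Forcing all winners to be popular}
\label{sec:amplifier}
An unpopular matching with few losses and few ties could have a smaller deficit than every popular matching. In this section we show how to exclude this
in any marriage instance.

Let $s \ge 1$. The {\em amplifier} $F_s$ is the instance obtained by applying the construction $G(\cdot)$ to a chain of $7s$ diamonds, with all nodes ordinary.
This chain satisfies (P1)--(P3), and its guarded nodes are $c_0$ and the middle nodes. So $F_s$ has $O(s)$ vertices and its lists have length at most~3.

Let $S$ be the matching in $F_s$ that consists of all the edges $(a_v,b_v)$. As in Lemma~\ref{lem:witness}, $\vec{0}$ is a witness of $S$.
A matching that ties with $S$ has to be a perfect matching on the non-guard vertices, and $S$ is the only one since the chain is acyclic.
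Hence $S$ {\em defeats every other matching} in $F_s$.

The next lemma shows that every matching in $F_s$ has many opponents that it beats by at most one vote, if it beats them at all.

\begin{lemma}
\label{lem:amplifier}
For every matching $M$ in $F_s$, there are at least $2^s$ matchings $N$ in $F_s$ with $\Delta(N,M) \ge -1$.
\end{lemma}
\begin{proof}
Let the {\em height} of $c_i$ be $2i$ and let the height of $d_i$ and $d'_i$ be $2i-1$. A vertex of $F_s$ has the height of its node.
The heights of the two ends of any edge differ by at most 1. Call a node $v$ {\em good} if $(a_v,b_v) \in M$ and {\em bad} otherwise.

A {\em repair at $w$} takes an edge $(a_w,b_w)$ or $(g_w,b_w)$ that blocks $M$ and whose end in $A$ is unmatched. It adds this edge to $M$
and removes the edge of $M$ incident to $b_w$, if there is one. A repair gains two votes and loses at most one.

We claim that if $v$ is a bad node of height $h$ then there is a repair at a node of height $h$, $h+1$, or $h+2$.
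\begin{itemize}
\item If $a_v$ is unmatched then $(a_v,b_v)$ gives a repair. Otherwise $M$ contains a link $(a_v,b_w)$, where $w$ has height $h+1$.
\item If $w$ is guarded then $(g_w,b_w)$ gives a repair. If $a_w$ is unmatched then $(a_w,b_w)$ gives a repair.
\item In the remaining case $w$ is one of the nodes $c_i$ and $M$ contains a link $(a_w,b_x)$. The node $x$ is a middle node of height $h+2$, so
$(g_x,b_x)$ gives a repair.
\end{itemize}
This proves the claim. The repair changes the partners of only those vertices whose heights lie in $[h-1,h+3]$.

Choose a maximal set $\{h_1,\ldots,h_r\}$ of heights of bad nodes such that any two of them differ by at least 5, and choose a repair for each $h_j$.
These $r$ repairs affect disjoint sets of vertices. If $r \ge s$ then the subsets of these repairs give at least $2^s$ matchings $N$ with $\Delta(N,M) \ge 0$.

So assume $r < s$. Discard every diamond that has a node with height in $[h_j-4,h_j+4]$ for some $j$. At most 6 diamonds are discarded for each $j$,
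so more than $s$ diamonds remain. By maximality, all nodes of the remaining diamonds are good. None of their vertices is affected by a repair.
These diamonds form at most $r+1$ maximal runs of consecutive diamonds, and distinct runs have no node in common.

Consider a run of $\ell$ diamonds. It has $2^\ell$ directed paths $v_1,\ldots,v_k$ from a middle node of its first diamond to its last node.
Given such a path, replace the edges $(a_{v_i},b_{v_i})$ for $1 \le i \le k$ with
\[(g_{v_1},b_{v_1}), \ (a_{v_1},b_{v_2}), \ \ldots, \ (a_{v_{k-1}},b_{v_k}).\]
The guard $g_{v_1}$ is unmatched in $M$ since $v_1$ is good. Each new edge has cost 0 and $a_{v_k}$ becomes unmatched.
So this change contributes exactly $-1$ to $\Delta(\cdot,M)$.

Now perform all $r$ repairs and one such change in each run. The resulting matching $N$ satisfies $\Delta(N,M) \ge r - (r+1) = -1$.
Different choices of paths give different matchings, and there are more than $2^s$ choices. \qed
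\end{proof}

For any marriage instance $G$, let $G^{(s)}$ be the disjoint union of $G$ and two copies of $F_s$. For a matching $M$ in $G$, let $M^{(s)}$ be the union of
$M$ and the matching $S$ in both copies.

\begin{theorem}
\label{thm:force}
Let $\tau$ be the least value of $\tie(M)$ over the popular matchings $M$ in $G$. Let $2^s > \tau$ and $0 \le \lambda < 1$.
Then the following hold in $G^{(s)}$.
\begin{enumerate}
\item The popular matchings are the matchings $M^{(s)}$ where $M$ is popular in $G$. The deficit of such a matching is $(1-\lambda)\cdot\tie(M)$,
where $\tie(M)$ is computed in $G$.
\item Every other matching has deficit at least $(1-\lambda)\cdot 2^s$.
\end{enumerate}
Thus the Copeland$^{\lambda}$ winners in $G^{(s)}$ are the matchings $M^{(s)}$ such that $M$ is popular in $G$ and $\tie(M) = \tau$.
\end{theorem}
\begin{proof}
The function $\Delta$ is additive over the three parts of $G^{(s)}$. So a matching is popular if and only if it is popular in each part,
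and another matching ties with a popular matching if and only if it does so in each part. Since $S$ defeats all other matchings in $F_s$, part~1 follows.

Let $M$ be an unpopular matching in $G^{(s)}$. In one of the three parts, there is a matching that beats $M$ by at least one vote.
Use this matching in that part. At least one of the other two parts is a copy of $F_s$; in this copy, use any of the $2^s$ matchings given by
Lemma~\ref{lem:amplifier}. Keep $M$ in the third part. We get $2^s$ matchings $N$ with $\Delta(N,M) \ge 1 - 1 = 0$.
So $\loss(M) + \tie(M) \ge 2^s$ and part~2 follows. \qed
\end{proof}

\section{Hardness of Copeland winners}
\label{sec:hardness}

\subsection{Proof of Theorem~\ref{thm:sharp}}
Computing the permanent of a 0-1 matrix is $\#\mathsf{P}$-hard under polynomial time Turing reductions~\cite{Val79}.
A bipartite matching algorithm either shows that the permanent is 0 or lets us permute the columns so that all diagonal entries are~1.
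In the latter case, let $H$ be the digraph whose arcs are the off-diagonal 1's. The permanent is then $\cyc(H)$.
So it suffices to compute $\cyc(H)$ using an oracle for Copeland winners.

Let $H$ have $m \ge 1$ arcs and let $t = 2m+2$. We will delete the arcs one at a time and estimate the factor by which each deletion reduces the number of packings.

\begin{lemma}
\label{lem:ratio}
Let $H'$ be a subgraph of $H$, let $e$ be an arc of $H'$, and let $R = \cyc(H')/\cyc(H'-e)$. In polynomial time and with $O(m)$ oracle calls,
we can find a rational number $R'$ with $R \le R' \le R + 2^{-t}$.
\end{lemma}
\begin{proof}
Let $k_0 \ge 1$ be the number of packings in $H'$ that avoid $e$ and let $k_1$ be the number that contain $e$. Let $\rho = 2^t k_1/k_0$.
Then $R = 1 + \rho/2^t$. Since $k_0 + k_1 \le 2^m$, we have $0 \le \rho \le 2^{t+m}$.

For an integer $1 \le j \le 2^{t+m}$, apply Theorem~\ref{thm:realize} to $H'$ with $Y = \{e\}$ and $W = 2(j+1)$.
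The resulting instance $G$ has $O(m^2)$ vertices and two popular matchings. Equation~(\ref{eq:ties}) gives
\[\tie(M_\emptyset) \ = \ 2(k_0 + 2^t k_1) \ = \ 2k_0(1+\rho) \qquad\text{and}\qquad \tie(M_{\{e\}}) \ = \ 2k_0(1+j).\]

Let $s = t+m+2$, so that $2^s > \tie(M_\emptyset)$. By Theorem~\ref{thm:force}, the instance $G^{(s)}$ has exactly two popular matchings and no other
matching is a winner. The stable matching $M_\emptyset^{(s)}$ is a winner if and only if $\rho \le j$, and $M_{\{e\}}^{(s)}$ is a winner if and only if $\rho \ge j$.

Thus one oracle call on $G^{(s)}$ certifies that $\rho \le j$ or certifies that $\rho \ge j$. This is so whether the oracle returns a winner or decides if
$M_\emptyset^{(s)}$ is a winner. A binary search with $t+m$ calls finds an integer $j$ with $j - 1 \le \rho \le j$. Return $R' = 1 + j/2^t$. \qed
\end{proof}

Let $H = H_m \supset H_{m-1} \supset \cdots \supset H_0$, where $H_i$ has $i$ arcs. Since $\cyc(H_0) = 1$, the number $\cyc(H)$ is the product of the $m$ ratios
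$\cyc(H_i)/\cyc(H_{i-1})$, each of which is at least 1. Let $Q$ be the product of their estimates from Lemma~\ref{lem:ratio}. Then
\[\cyc(H) \ \le \ Q \ \le \ \cyc(H)\cdot(1+2^{-t})^m \ \le \ \cyc(H) + 2^m\cdot 2m\cdot 2^{-t} \ < \ \cyc(H) + 1.\]
Hence $\cyc(H) = \lfloor Q \rfloor$. Every instance given to the oracle has the properties listed in Theorem~\ref{thm:sharp}, and so the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:approx}}
A {\em feedback arc set} in a digraph $H$ is a set $Z$ of arcs such that $H - Z$ is acyclic. Finding a smallest one is $\mathsf{NP}$-hard~\cite{Karp72}.
Let $H$ have $m \ge 2$ arcs and let $k \le m$ be the size of a smallest feedback arc set. We may assume $\varepsilon < 1$.

Let $r$ be a positive integer that will be fixed later. Apply Theorem~\ref{thm:realize} with $Y$ as the set of all arcs, $W = 2^{r+1}$, and $t = r(m+1)$.
Equation~(\ref{eq:ties}) becomes
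\[\tie(M_Z) \ = \ 2^{\,m + r|Z|}\cdot\sum_{\Pack}2^{\,t\,|\Pack|},\]
where $\Pack$ ranges over the packings in $H - Z$.
\begin{itemize}
\item If $Z$ is a feedback arc set then the only packing is the empty one. So $\tie(M_Z) = 2^{m+r|Z|}$.
\item Otherwise there is a non-empty packing. So $\tie(M_Z) \ge 2^{m+t} \ge 2^{m+r(k+1)}$.
\end{itemize}

Let $s = m+t$ and consider $G^{(s)}$. By Theorem~\ref{thm:force}, the least deficit in this instance is $(1-\lambda)\cdot 2^{m+rk}$.
It is attained precisely by the matchings $M_Z^{(s)}$ where $Z$ is a smallest feedback arc set. The deficit of every other matching, popular or not,
is at least $2^r$ times as large.

The number of vertices in $G^{(s)}$ is $n \le Cm^2r$ for an absolute constant $C$, which we take to be a positive integer.
Set $r = (Cm^2)^{\lceil 1/\varepsilon\rceil}$. This is polynomial in $m$, and
\[n^{1-\varepsilon} \ \le \ (Cm^2)^{1-\varepsilon}\cdot r^{1-\varepsilon} \ < \ r^{\varepsilon}\cdot r^{1-\varepsilon} \ = \ r.\]
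So any matching whose deficit is within a factor of $2^{n^{1-\varepsilon}}$ of the optimum is $M_Z^{(s)}$ for a smallest feedback arc set $Z$.
This set can be read off from the switches. \qed

\medskip

\noindent{\em Remark.} Neither reduction depends on $\lambda$: in all our instances, the set of winners is the same for every $\lambda \in [0,1)$.
Deciding if a given matching is a Copeland winner is in $\mathsf{coNP}^{\#\mathsf{P}}$, since a matching with a smaller deficit can be guessed and the two
deficits can be computed by counting. We have not shown that the problem is complete for this class. Our instances have incomplete preference lists,
and we make no claim about the special case where $G$ is a complete bipartite graph.

\begin{thebibliography}{99}

\bibitem{BIM10}
P.~Bir\'o, R.~W. Irving, and D.~F. Manlove.
\newblock {\em Popular matchings in the marriage and roommates problems.}
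\newblock In the 7th International Conference on Algorithms and Complexity (CIAC):~97--108, 2010.

\bibitem{BCDLS26}
F.~Brandt, H.~Chen, C.~Dong, P.~Lederer, and A.~Schlenga.
\newblock {\em Majoritarian assignment rules.}
\newblock arXiv:2602.14816, 2026.

\bibitem{CLNTVV25}
F.~Connor, L.-R. Langevin, N.~Ndiaye, A.~Totschnig, R.~Vasishta, and A.~Vetta.
\newblock {\em The popular dimension of matchings.}
\newblock arXiv:2509.25150, 2025.

\bibitem{Cop51}
A.~H. Copeland.
\newblock {\em A ``reasonable'' social welfare function.}
\newblock Mimeographed seminar notes, University of Michigan, 1951.

\bibitem{FKPZ19}
Y.~Faenza, T.~Kavitha, V.~Powers, and X.~Zhang.
\newblock {\em Popular matchings and limits to tractability.}
\newblock In the 30th ACM-SIAM Symposium on Discrete Algorithms (SODA), 2019.

\bibitem{FHHR09}
P.~Faliszewski, E.~Hemaspaandra, L.~A. Hemaspaandra, and J.~Rothe.
\newblock {\em Llull and Copeland voting computationally resist bribery and constructive control.}
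\newblock Journal of Artificial Intelligence Research, 35:~275--341, 2009.

\bibitem{GS62}
D.~Gale and L.~S. Shapley.
\newblock {\em College admissions and the stability of marriage.}
\newblock American Mathematical Monthly, 69(1):~9--15, 1962.

\bibitem{Gar75}
P.~G\"ardenfors.
\newblock {\em Match making: assignments based on bilateral preferences.}
\newblock Behavioral Science, 20(3):~166--173, 1975.

\bibitem{GMSZ21}
S.~Gupta, P.~Misra, S.~Saurabh, and M.~Zehavi.
\newblock {\em Popular matching in roommates setting is NP-hard.}
\newblock ACM Transactions on Computation Theory, 13(2), Article~9, 2021.

\bibitem{Karp72}
R.~M. Karp.
\newblock {\em Reducibility among combinatorial problems.}
\newblock In Complexity of Computer Computations:~85--103, Plenum Press, 1972.

\bibitem{Kav14}
T.~Kavitha.
\newblock {\em A size-popularity tradeoff in the stable marriage problem.}
\newblock SIAM Journal on Computing, 43(1):~52--71, 2014.

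\bibitem{Kav16}
T.~Kavitha.
\newblock {\em Popular half-integral matchings.}
\newblock In the 43rd International Colloquium on Automata, Languages, and Programming (ICALP):~22:1--22:13, 2016.

\bibitem{Kav18}
T.~Kavitha.
\newblock {\em Max-size popular matchings and extensions.}
\newblock arXiv preprint, February 2018.

\bibitem{KMS26}
T.~Kavitha, J.~Matuschke, and U.~Schmidt-Kraepelin.
\newblock {\em Condorcet dimension and Pareto optimality for matchings and beyond.}
\newblock arXiv:2602.16289, 2026.

\bibitem{KMN11}
T.~Kavitha, J.~Mestre, and M.~Nasre.
\newblock {\em Popular mixed matchings.}
\newblock Theoretical Computer Science, 412(24):~2679--2690, 2011.

\bibitem{KV23}
T.~Kavitha and R.~Vaish.
\newblock {\em Semi-popular matchings and Copeland winners.}
\newblock In the 22nd International Conference on Autonomous Agents and Multiagent Systems (AAMAS), 2023.

\bibitem{Toda91}
S.~Toda.
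\newblock {\em PP is as hard as the polynomial-time hierarchy.}
\newblock SIAM Journal on Computing, 20(5):~865--877, 1991.

\bibitem{Val79}
L.~G. Valiant.
\newblock {\em The complexity of computing the permanent.}
\newblock Theoretical Computer Science, 8(2):~189--201, 1979.

\end{thebibliography}
\end{document}
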